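# A short inductive proof of the assignment-to-schedule theorem for malleable jobs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fotakis, Matuschke and Papadigenopoulos proved that every assignment of malleable jobs with fractionally subadditive speeds can be turned into a well-structured schedule at a loss of a factor $2e/(e-1)\approx 3.164$. For submodular speeds, this takes polynomial time. We prove both statements, with factor $3.15$, by one induction with two short cases. The only outside theorem used is linear programming duality, which supplies the standard additive lower bound for a fractionally subadditive function.

## 1. Introduction

Let $J$ be a finite set of jobs and $M$ a finite set of machines. Job $j$ has a *speed function* $g_j:2^M\to\mathbb R_{\ge0}$ with $g_j(\emptyset)=0$. Monotonicity is not assumed. On a machine set $S$, the job takes time $f_j(S)=1/g_j(S)$, where $1/0=\infty$.

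An *assignment* $\mathbf S$ gives each job a nonempty set $S_j\subseteq M$. Its loads are
$$L_i(\mathbf S)=\sum_{j:\,i\in S_j}f_j(S_j),\qquad L(\mathbf S)=\max_{i\in M}L_i(\mathbf S).$$
It is *well-structured* if each machine receives at most one job with $|S_j|>1$. Such an assignment gives a schedule of makespan $L(\mathbf S)$: start all multi-machine jobs at time $0$, and let each machine run its other jobs afterwards.

A function $g$ is *fractionally subadditive* if $g(S)\le\sum_{T\subseteq S}\lambda_Tg(T)$ for every set $S$ and every fractional cover $\lambda$ of $S$. A fractional cover consists of weights $\lambda_T\ge0$ with $\sum_{T\ni i}\lambda_T\ge1$ for all $i\in S$. Requiring $\lambda_T\le 1$ gives the same class, since larger weights can be lowered to $1$. A function $g$ is *submodular* if $g(A\cup B)+g(A\cap B)\le g(A)+g(B)$ for all $A,B$.

### The known result

The following is the main structural result of Fotakis, Matuschke and Papadigenopoulos [1, Theorems 1 and 2 of the arXiv version].

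> **Theorem A.** If all speed functions are fractionally subadditive, then for every assignment $\mathbf S$ there is a well-structured assignment $\mathbf T$ with $L(\mathbf T)\le\frac{2e}{e-1}L(\mathbf S)$. If they are submodular, such a $\mathbf T$ can be computed in polynomial time from value oracles.

The proof in [1] is the only one I know of; the later paper [3] uses the theorem as a black box. The proof first replaces the speed functions by additive lower bounds. It then applies a rounding scheme from [2], which builds on [4, 5] and has four stages.

1. Take an extreme point of an assignment LP. By Lenstra, Shmoys and Tardos [4], its support is a pseudoforest.
2. Orient the pseudoforest so that every node has at most one parent.
3. Divide the jobs into two types, according to whether the parent machine carries more than half of the job. Bound the load of each type to obtain a factor $4$.
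4. Revisit each job of the second type and discard its heavily loaded machines, using an optimized load threshold. An integral estimate gives the factor $2e/(e-1)$.

### What is new

We give a simpler proof of the following statement.

> **Theorem 1.** Fix $\beta>0$ with $\beta\ge1+\ln(1+\beta)$. If all speed functions are fractionally subadditive, then for every assignment $\mathbf S$ there is a well-structured assignment $\mathbf T$ with $T_j\subseteq S_j$ for all $j$ and
> $$L_i(\mathbf T)\le\beta L_i(\mathbf S)+L(\mathbf S)\qquad\text{for all }i\in M.$$
> If the speed functions are submodular and $\beta$ is rational, such a $\mathbf T$ can be computed in polynomial time from value oracles.

Since $e^{1.15}>3.15$, we may take $\beta=2.15$. Then $L(\mathbf T)\le3.15\,L(\mathbf S)$, which implies both parts of Theorem A. The smallest admissible $\beta$ gives the factor $\alpha=3.14619\ldots$, the larger root of $\alpha-\ln\alpha=2$.

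The contribution is the proof. We stretch all processing times by $\beta$ at the outset and regard them as time reserved on the machines. We then show by induction that **no machine needs more than its reserved time plus one**. With this hypothesis, a job that competes for at most one machine can be placed for good by looking only at its own reservations. If there is no such job, a dimension count removes a reservation.

The proof needs no extreme points, pseudoforests or orientations. It also dispenses with the threshold $1/2$, the intermediate factor-$4$ assignment, and the second pass that repairs that assignment.

**Credit.** The additive lower bounds are classical [6, 7, 8] and are used as in [1]. Averaging over nested machine sets comes from [2]. The dimension count is in the style of iterative rounding [9], and is an algebraic form of cycle elimination in fair division [10]. I do not claim the constant $\alpha$ as new. Tuning the threshold $1/2$ in the earlier argument also gives it, and I recall this being remarked in [2] for the model studied there.

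Section 2 is the complete existence proof, and Section 3 checks the running time. The appendix, which neither section uses, shows that the condition on $\beta$ in our lemma is sharp.

## 2. The proof

If $J=\emptyset$ or $L(\mathbf S)=\infty$, any singletons $T_j\subseteq S_j$ will do. Otherwise, rescale time so that $L(\mathbf S)=1$.

**Additive lower bounds.** For each job $j$ there are numbers $s_{ij}$, $i\in S_j$, such that
$$\sum_{i\in T}s_{ij}\le g_j(T)\quad\text{for all }T\subseteq S_j,\qquad\text{with equality for }T=S_j.\tag{1}$$
Indeed, maximize $\sum_{i\in S_j}s_{ij}$ over nonnegative vectors satisfying these inequalities. By LP duality, the maximum equals the minimum of $\sum_T\lambda_Tg_j(T)$ over fractional covers of $S_j$, which is at least $g_j(S_j)$. Put $s_{ij}=0$ for $i\notin S_j$.

**Plans.** A *plan* for a set of jobs is a matrix $z_{ij}\ge0$, with $z_{ij}=0$ for $i\notin S_j$, such that
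$$b_i:=\sum_jz_{ij}\le\beta\ \text{ for every machine }i,\qquad\sum_is_{ij}z_{ij}\ge\beta\ \text{ for every job }j.\tag{2}$$
Job $j$ *reserves* machine $i$ if $z_{ij}>0$. By (2), every job reserves some machine.

By (1), setting $z_{ij}=\beta f_j(S_j)$ for $i\in S_j$ gives a plan with $b_i=\beta L_i(\mathbf S)$. The existence statement of Theorem 1 therefore follows from the next lemma.

> **Lemma 2.** For every plan there is a well-structured assignment $\mathbf T$ of its jobs in which each job uses only machines that it reserves, and $L_i(\mathbf T)\le b_i+1$ for every $i$.

*Proof.* We use induction on the number of positive entries of $z$. Write $J$ for the jobs of the plan. If $J=\emptyset$, there is nothing to prove. Call a machine *contested* if at least two jobs reserve it.

**Case 1: some job $j$ reserves at most one contested machine.**

Let $h$ be that machine; if there is none, let $h$ be any machine that $j$ reserves. Delete $j$ from the plan and assign the other jobs by induction. They put load at most $b_h-z_{hj}+1$ on $h$, and they leave all other machines reserved by $j$ empty.

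If $f_j(\{h\})\le z_{hj}$, take $T_j=\{h\}$ and we are done.

Otherwise $s_{hj}z_{hj}\le g_j(\{h\})z_{hj}<1$. For $0\le t\le\beta$, let $P_t=\{i\ne h:z_{ij}>t\}$. By (1), (2) and the choice of $\beta$,
$$\int_0^\beta g_j(P_t)\,dt\;\ge\;\int_0^\beta\sum_{i\in P_t}s_{ij}\,dt\;=\;\sum_{i\ne h}s_{ij}z_{ij}\;>\;\beta-1\;\ge\;\int_0^\beta\frac{dt}{1+t}.$$
Hence $g_j(P_t)>1/(1+t)$ for some $t$, and in particular $P_t\neq\emptyset$. Take $T_j=P_t$. Each machine $i\in P_t$ runs only job $j$, so the assignment is well-structured. The load of such a machine is $f_j(P_t)<1+t<1+b_i$.

**Case 2: every job reserves at least two contested machines.**

Let $N$ be the set of contested machines, and let $E=\{(i,j):i\in N,\ z_{ij}>0\}$. Then $|E|\ge2|J|$ and $|E|\ge2|N|$, so $|E|\ge|J|+|N|$. Fix a job $k$. The $|J|+|N|-1$ homogeneous equations
$$\sum_jd_{ij}=0\quad(i\in N),\qquad\sum_is_{ij}d_{ij}=0\quad(j\ne k)\tag{3}$$
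have a nonzero solution $d$ supported on $E$. Replacing $d$ by $-d$ if necessary, assume $\sum_is_{ik}d_{ik}\ge0$.

By the first group of equations, $d$ has a negative entry. So there is a largest $\varepsilon>0$ with $z+\varepsilon d\ge0$. The matrix $z+\varepsilon d$ is a plan with the same totals $b_i$, and its support is a proper subset of the support of $z$. Apply the induction hypothesis to it. $\square$

## 3. Polynomial time for submodular speeds

As usual, oracle values are rational, and their encoding length counts toward the input size.

For submodular $g_j$, the marginal values satisfy (1). Write $S_j=\{i_1,\dots,i_r\}$ and $A_k=\{i_1,\dots,i_k\}$, and set
$$s_{i_kj}=g_j(A_k)-g_j(A_{k-1}).$$
These numbers sum to $g_j(S_j)$. For $i_k\in T\subseteq S_j$, submodularity gives $s_{i_kj}\le g_j(T\cap A_k)-g_j(T\cap A_{k-1})$. Summing over $i_k\in T$ proves (1). Some marginal values may be negative, which is harmless because the proof of Lemma 2 does not use the signs of the $s_{ij}$.

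The induction is then an algorithm with at most $|J||M|$ steps.

- In Case 1, test $\{h\}$. If it fails, search the at most $|M|$ distinct nonempty sets $P_t$ for one with $f_j(P_t)\le1+\min_{i\in P_t}z_{ij}$. The proof shows that such a set exists, and any such set will do.
- In Case 2, solve (3) by Gaussian elimination.

The numbers stay of polynomial length. The coefficients of (3) are $0$, $1$ and the fixed numbers $s_{ij}$, so $d$ can be taken integral, with one polynomial bound on its length for all steps. Since $\varepsilon=z_{ij}/|d_{ij}|$ for some pair $(i,j)$, each step multiplies a common denominator of $z$ by the single integer $|d_{ij}|$. All entries remain in $[0,\beta]$. This completes the proof of Theorem 1. $\square$

## Appendix. The condition on $\beta$ in Lemma 2 is sharp

Consider additive speeds $g_j(T)=\sum_{i\in T}s_{ij}$ with $s_{ij}\ge0$. A *fractional solution* is a matrix $y\ge0$ with $\sum_jy_{ij}\le1$ for every machine and $\sum_is_{ij}y_{ij}\ge1$ for every job. In the variables $x_{ij}=s_{ij}y_{ij}$, this is the assignment LP of [1] with target load $1$. For the corresponding LP, [2] gives an integrality-gap lower bound of $(3+\sqrt5)/2\approx2.618$.

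> **Proposition 3.** For every $\rho<\alpha$ there is an additive instance that has a fractional solution but no assignment of load at most $\rho$.

With $S_j=M$, the matrix $\beta y$ is a plan. So Lemma 2 fails for every $0<\beta<\alpha-1$, and no argument that uses only a fractional solution can beat $\alpha$. This does not show that $\alpha$ is the best factor in Theorem A, whose hypothesis is stronger.

*Proof.* We may assume $1<\rho<\alpha$, so that $\delta:=2+\ln\rho-\rho$ lies in $(0,1)$. All speeds not specified below are zero.

Call $u>0$ *forcible* if, for every $a\in[0,1]$, there is an instance with a distinguished *root* machine such that:

- some fractional solution uses at most $a$ units of time on the root;
- every assignment of load at most $\rho$ puts load at least $ua$ on the root.

The case $a=0$ is trivial. One job of speed $1/a$ on one machine shows that $1$ is forcible. Any positive number below a forcible number is forcible.

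It suffices to find a forcible $u>\rho$ and take $a=1$. We show that if $u<\rho$ is forcible, then so is every positive $u'<u/(1-\delta)$. This implies that the supremum of the forcible numbers exceeds $\rho$. Fix $a\in(0,1]$ and $v$ with $u'<v<u/(1-\delta)$.

Take machines $1,\dots,K$. Make machine $k$ the root of its own instance for $u$, with parameter $1-k/K$. Put
$$r_k=\rho-u(1-k/K)\qquad(1\le k\le K+1).$$
Machine $k$ has time at least $k/K$ free in the fractional solution. In an assignment of load at most $\rho$, it has room at most $r_k$ for further jobs.

Add a job $j$ whose speeds $\sigma_k>0$ on these machines are defined by $\sigma_k+\dots+\sigma_K=1/r_{k+1}$ for $1\le k\le K$. This job cannot be placed on the machines built so far. If $k$ is the least of the machines $1,\dots,K$ that it uses, it takes time at least $r_{k+1}>r_k$. If it uses none of them, it takes infinite time.

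The free fractional time gives $j$ the work
$$\sum_{k=1}^K\frac kK\,\sigma_k=\frac1K\sum_{k=1}^K\frac1{r_{k+1}}\;\xrightarrow{K\to\infty}\;\frac1u\ln\frac{\rho}{\rho-u}\;\ge\;1-\frac{1-\delta}{u}\;>\;1-\frac1v,$$
where we used $\ln(\rho-u)\le\rho-u-1$. Fix $K$ so that this work is at least $1-1/v$.

Now take $n$ disjoint copies of the whole construction. Add a new root, on which each copy of $j$ has speed $n/(av)$. Giving each copy time $a/n$ on the root completes a fractional solution.

In an assignment of load at most $\rho$, every copy of $j$ must use the new root. The root therefore has load at least
$$\frac{n}{n/(av)+\sigma_1+\dots+\sigma_K}.$$
This tends to $av>au'$ as $n\to\infty$, so $u'$ is forcible. $\square$
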